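\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Transversals to large families with few colors]{Transversals to large families of convex sets painted with few colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal F$ be a family of compact convex sets in $\R^d$ painted with $r\le d$ colors, at most $n$ sets of each color, so that any $r$ sets of distinct colors have a common point. By the colorful Helly theorem, some color has a transversal plane of codimension $r-1$. The theorems of Montejano and Karasev and their successors improve this only when $n\le d$.

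We prove that three colors already force a transversal of codimension $d^{1/3}/(C\log^8(nd))$ to a whole color. With $r$ colors the exponent $1/3$ becomes $1/2-O(1/r)$. The limit $1/2$ is best possible, even for $n=2d^3$. Some restriction on $n$ is necessary: for families of unrestricted size we show that the codimension $r-1$ cannot be improved in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the terminology. All convex sets are nonempty, and a family may contain a set several times. A \emph{$\rho$-transversal} to a family in $\R^d$ is an affine plane of dimension $\rho$ that meets all of its members. A family is \emph{intersecting} if its members have a common point. The letter $C$ denotes positive absolute constants, which may differ from line to line.

\begin{defn}
A family $\mathcal F$ is \emph{painted with $r$ colors} if it is partitioned into nonempty subfamilies $\mathcal F_1,\ldots,\mathcal F_r$. A subfamily is \emph{heterochromatic} if its members have distinct colors.
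\end{defn}

\begin{defn}
Denote by $c(d,r,n)$ the largest integer $c\le d$ with the following property. If a family of compact convex sets in $\R^d$ is painted with $r$ colors, at most $n$ sets of each color, and all its heterochromatic subfamilies are intersecting, then some color has a $(d-c)$-transversal.
\end{defn}

The colorful Helly theorem of Lov\'asz, see~\cite{ba1982}, says that $c(d,d+1,n)=d$. Applying it to a projection onto $\R^{r-1}$, we get
\begin{equation}
\label{proj}
c(d,r,n)\ge r-1\qquad (r\le d).
\end{equation}
Montejano and Karasev~\cite{mk2011} asked what the colorful hypothesis implies for $r\le d$, and used the topology of the Grassmannian to improve~\eqref{proj} for small families. Our main result is that~\eqref{proj} is far from the truth even when $n$ is exponential in a power of $d$.

\begin{thm}
\label{main}
Let $d\ge2$, $r\ge 3$, and $s=\max\{1,\lfloor r/2\rfloor-1\}$. Then for every $n$
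$$
c(d,r,n)\ge \frac{d^{\,s/(2s+1)}}{C\log^8(nd)}.
$$
\end{thm}

For example, take $d^{100}$ red, $d^{100}$ blue, and $d^{100}$ green compact convex sets in $\R^d$, every heterochromatic triple being intersecting. Then one plane of codimension $d^{1/3-o(1)}$ meets all the sets of some color, whereas~\eqref{proj} gives codimension $2$.

The exponent in Theorem~\ref{main} tends to $1/2$ as $r$ grows, and this limit is correct.

\begin{thm}
\label{upper}
For $2\le r\le d$ we have $c(d,r,2d^3)\le Cr\sqrt{d\log d}$.
\end{thm}

If the size of the family is not restricted, then the improvement disappears completely.

\begin{thm}
\label{unbounded}
Let $2\le r\le d$. There is a finite family of compact convex sets in $\R^d$, any $r$ of which have a common point, that has no $(d-r)$-transversal. Consequently $c(d,r,n)=r-1$ for all sufficiently large $n$.
\end{thm}

Theorem~\ref{main} is proved by contradiction. In Sections~\ref{cones-sec} and~\ref{positions-sec} the absence of transversals gives many linear functionals, spread evenly in suitable projective coordinates. In Section~\ref{sparse-sec} we take a random sample of them as new coordinates, in which the common points of two colors become almost sparse vectors. In Section~\ref{game-sec} a game between these two colors produces a transversal to one of them. Sections~\ref{main-sec}--\ref{unbounded-sec} contain the proofs of the three theorems, and Section~\ref{cons-sec} gives their consequences and the cases that remain open.

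Let us compare this with earlier results. Those of~\cite{mk2011} give a $\rho$-transversal to a color with at most $\rho+r$ sets. Holmsen~\cite{hol2021} found the exact condition $d<r(\rho+1)$ for colors with $\rho+2$ sets. Dobbins, Holmsen, and Lee~\cite{dhl2024} allowed $\rho+k+1$ sets when $k+1$ is a prime power and $d<r(\rho+1)/k$. Whenever these theorems improve~\eqref{proj} they have $n\le d$, and we know of no earlier improvement for $n>d$. The different problem of meeting a fraction of a family, or of using several planes, is studied in~\cite{mrr2020,bk2022,rub2026}. The uncolored form of~\eqref{proj} goes back to Horn and Klee, see~\cite{dgk1963}.

\section{Convex cones and the Gaussian measure}
\label{cones-sec}

We write $\Pi_K$ for the nearest point map onto a closed convex cone $K$, in particular onto a linear subspace. The dual cone is
$$
K^*=\{x:\ip ux\ge0\text{ for all }u\in K\}.
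$$
Recall that $x-\Pi_Kx$ is orthogonal to $\Pi_Kx$ and equals $\Pi_{-K^*}x$, and that $\ip{\Pi_Kx-\Pi_Ky}{x-y}\ge0$.

Let $g$ be a standard Gaussian vector. We use the following facts.

\begin{enumerate}
\item[(G1)] A $1$-Lipschitz function $h(g)$ has variance at most $1$, and deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2}$.
\item[(G2)] If a random vector $u$ has a log-concave density with respect to the law of $g$, then $\Ex\varphi(u-\Ex u)\le\Ex\varphi(g)$ for every convex function $\varphi$ (Harg\'e~\cite{har2004}).
\item[(G3)] Linear images of log-concave distributions are log-concave. A nonnegative log-concave random variable has standard deviation at most its mean~\cite{kpb1961}.
\end{enumerate}

\begin{lem}
\label{cone-lem}
For $c,n\ge1$ there is a number $m$, $c\le m\le C(c+\log n)$, with the following property. Suppose that at most $n$ closed convex cones are given in a Euclidean space $V$, $\dim V\ge c$, each with nonempty interior and different from $V$. Suppose that their union contains a nonzero vector of every $c$-dimensional subspace. Then for one of these cones $P$ there are a unit vector $z\in P$ and a subspace $E\perp z$ with $\dim E\le m$, such that
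$$
\dist(x,E)\le\sqrt m\,\ip zx\quad\text{for all }x\in P^*.
$$
\end{lem}

\begin{proof}
Let $G:\R^c\to V$ be a standard Gaussian matrix. One of the cones, $P$, contains a nonzero vector of the image of $G$ with probability at least $1/n$. The function $h=\dist(\cdot,P)$ is sublinear and $1$-Lipschitz. Put $a=\Ex h(g)>0$.

We first use the net argument from Milman's proof of the Dvoretzky theorem~\cite{ms1986}. Take a $1/10$-net in $S^{c-1}$ with at most $21^c$ points. If $a/2\le h(G\theta)\le 3a/2$ on the net, then by sublinearity $a/3\le h(G\theta)\le5a/3$ on the whole sphere. Hence (G1) gives $2\cdot21^ce^{-a^2/8}\ge1/n$, and
$$
\Ex h(g)^2\le a^2+1\le m_0:=C(c+\log n).
$$

Let $u$ be a standard Gaussian vector conditioned to lie in $P$ and independent of $g$, and put $b=\Ex u$. Then $b\in P\setminus\{0\}$, and $\Ex|u|^2=\dim V$ because $P$ is a cone. We claim that $|b|\le3\sqrt{m_0}$.

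Put $X=g+u-b$ and $y=X-\Pi_PX$. The vector field $\Theta(u)=\Ex_g\Pi_PX$ is smooth and Lipschitz. It takes values in $P$, so it has nonpositive scalar product with every outer normal of $P$. The divergence theorem for the Gaussian measure on $P$ gives $\Ex\dv\Theta(u)\le\Ex\ip u{\Theta(u)}$. Integration by parts in $g$ gives $\dv\Theta(u)=\Ex_g\ip g{\Pi_PX}$. Therefore
$$
\Ex\ip g{X-y}\le\Ex\ip u{X-y}.
$$
Since $\Ex\ip gX=\dim V$, $\Ex\ip uX=\dim V-|b|^2$, and $\ip Xy=|y|^2$, we obtain
$$
|b|^2\le\Ex\ip{g-u}y=\Ex|y|^2-2\Ex\ip{u-b}y-\ip b{\Ex y}.
$$
Here $\Ex\ip{u-b}y\ge\Ex\ip{u-b}{\Pi_{-P^*}g}=0$. Applying (G2) to $u$ for each fixed $g$, we get $\Ex|y|^2=\Ex h(X)^2\le\Ex h(\sqrt2g)^2\le2m_0$. So $|b|^2\le2m_0+|b|\sqrt{2m_0}$, and the claim follows.

Let $\Gamma$ be the covariance matrix of $u$. By (G2) we have $\Gamma\le\Id$, and $\tr(\Id-\Gamma)=|b|^2$. Hence the eigenvectors of $\Gamma$ with eigenvalues less than $1/2$ span a subspace $E_0$ of dimension at most $18m_0$. For $x\in P^*$ we apply (G3) to $\ip ux$ and get
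$$
\ip bx\ge\sqrt{\ip{\Gamma x}x}\ge\dist(x,E_0)/\sqrt2.
$$
Take $z=b/|b|$ and $E=(E_0+\R z)\cap z^\perp$. Then
$$
\dist(x,E)\le\dist(x,E_0)+\ip zx\le(3\sqrt{2m_0}+1)\ip zx,
$$
and $m=28m_0$ will do.
\end{proof}

\section{The space of positions of a family}
\label{positions-sec}

In this section $\mathcal F$ is painted with $r\ge3$ colors, at most $n$ sets of each color, and its heterochromatic subfamilies are intersecting. We assume that \emph{no color has a $(d-c)$-transversal}. Put $N=d+1$, take $m$ from Lemma~\ref{cone-lem}, and assume also that $m\le\sqrt N/10$.

For $A\in\mathcal F$ let $\widehat A\subset\R^N$ be the cone spanned by $A\times\{1\}$. It is closed and pointed. If a linear subspace of codimension $c$ contains a nonzero vector of every cone of one color, then its intersection with $\R^d\times\{1\}$ is a $(d-c)$-transversal to this color. Hence, by the separation theorem, for every color and every $W\in G(N,c)$ some $u\in W$ is strictly positive on $\widehat A\setminus\{0\}$ for some $A$ of this color. Here $G(N,c)$ is the Grassmannian of linear $c$-subspaces. By its compactness we can fix $\eta\in(0,1)$ such that, for every color, each $W\in G(N,c)$ meets the interior of one of the closed pointed convex cones
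$$
P_A=\{u:\ip ux\ge\eta|u||x|\text{ for all }x\in\widehat A\}
$$
of this color. Put $\varepsilon=\eta^2/(4N)$ and $\delta=\varepsilon^N/N$.

\begin{defn}
A \emph{position} is a positive definite symmetric $N\times N$ matrix $Q$ of trace $1$. We put $A_Q=Q^{-1/2}\widehat A$. A position with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ is \emph{degenerate} if $\lambda_{\lceil N/2\rceil}\le\delta$. A unit vector $v$ is \emph{short} for $Q$ if $\ip{Qv}v<1/(3N)$.
\end{defn}

\begin{lem}
\label{local-lem}
For every position $Q$ and every color there are a set $A$ of this color, a unit vector $z$, and a subspace $E\perp z$ with $\dim E\le m$, such that
\begin{enumerate}
\item[(a)] $\dist(x,E)<3\sqrt m\,\ip zx$ for all nonzero $x\in A_Q$;
\item[(b)] if $Q$ is degenerate, then all unit vectors of $\{z\}\cup E\cup A_Q$ are short.
\end{enumerate}
For fixed $(A,z,E)$ the positions satisfying (a) and (b) form an open set.
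\end{lem}

\begin{proof}
If $Q$ is not degenerate, apply Lemma~\ref{cone-lem} to the cones $Q^{1/2}P_A$.

If $Q$ is degenerate, then $\lambda_{h+1}\le\varepsilon\lambda_h$ for some $h<\lceil N/2\rceil$, because $\lambda_1\ge1/N$. Let $V$ be spanned by the eigenvectors of $\lambda_{h+1},\ldots,\lambda_N$. Then $\dim V\ge c$, and the unit vectors of $V$ are short. Apply Lemma~\ref{cone-lem} to those of the cones $V\cap Q^{1/2}P_A$ that have interior points in $V$. We obtain $A$, $z\in V$, and $E\subset V$. For $x\in A_Q$ we have
$$
\ip zx=\ip{Q^{-1/2}z}{Q^{1/2}x}\ge\eta\lambda_{h+1}^{-1/2}|Q^{1/2}x|\ge2\sqrt N\,\lambda_h^{-1/2}|Q^{1/2}x|.
$$
As $\lambda_h\le1$, the unit vectors of $A_Q$ are short. As $|Q^{1/2}x|\ge\lambda_h^{1/2}\dist(x,V)$, we also get $\dist(x,V)\le\ip zx$. Lemma~\ref{cone-lem} bounds $\dist(\Pi_Vx,E)$ by $\sqrt m\ip zx$, and (a) follows.

The last claim holds because the degenerate positions form a closed set and $\widehat A$ has a compact base.
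\end{proof}

The next lemma is a fixed point version of the radial isotropic position, compare~\cite{for2002}.

\begin{lem}
\label{fixed-lem}
Let $M(Q)$ be a positive semidefinite matrix of trace at most $3$, depending continuously on the position $Q$. Suppose that $\tr(QM(Q))\le1/N$ for degenerate $Q$. Then $M(Q)\le(7/N)\Id$ for some $Q$.
\end{lem}

\begin{proof}
Put $\kappa=\delta/N^2$ and $\lambda=\tr(QM(Q))+\kappa N\le4$. The map
$$
Q\mapsto\lambda^{-1}\bigl(Q^{1/2}M(Q)Q^{1/2}+\kappa\Id\bigr)
$$
takes the compact convex set of positions $Q\ge(\kappa/4)\Id$ into itself. At its fixed point $M(Q)=\lambda\Id-\kappa Q^{-1}\le\lambda\Id$. If this $Q$ is degenerate, then $\lambda\le2/N$. Otherwise at least $N/2$ eigenvalues of $M(Q)$ are at least $\lambda-N^{-2}$, and $\tr M(Q)\le3$ gives $\lambda\le7/N$.
\end{proof}

\begin{defn}
Fix a position $Q$ and two colors. An \emph{$L$-spike} is a pair $(z,E)$ of a unit vector $z$ and a subspace $E\perp z$, $\dim E\le m$, with the following property. For all sets $A$ and $B$ of these two colors respectively there is $x\in A_Q\cap B_Q$ such that
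$$
\ip zx=1\quad\text{and}\quad\dist(x,E)\le L.
$$
\end{defn}

\begin{lem}
\label{spike-lem}
Let $s=1$, or let $s\ge2$ and $r\ge2s+2$. Put $L=24m^{1/(2s)}$. Then for some position and some two colors there is a finitely supported probability distribution on $L$-spikes such that
$$
\Ex\,zz^T\le\frac{14s}N\,\Id,\qquad\Ex\,\Pi_E\le\frac{7m}N\,\Id.
$$
If $s\ge2$, then $E=0$ for all these spikes.
\end{lem}

\begin{proof}
Cover the space of positions by open sets $U_\alpha$, on each of which a fixed triple $(A_\alpha,z_\alpha,E_\alpha)$ of the first color satisfies Lemma~\ref{local-lem}. Let $\varphi_\alpha$ be a subordinate locally finite partition of unity.

Let $s=1$. For $Q\in U_\alpha$ the pair $(z_\alpha,E_\alpha)$ is an $L$-spike for the colors $2$ and $3$, since we may take $x$ in $(A_\alpha)_Q\cap A_Q\cap B_Q$. It suffices to apply Lemma~\ref{fixed-lem} to
$$
M(Q)=\sum_\alpha\varphi_\alpha(Q)\bigl(z_\alpha z_\alpha^T+\Pi_{E_\alpha}/m\bigr).
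$$

Let $s\ge2$. Choose in the same way $U_\beta$, $(A_\beta,z_\beta,E_\beta)$, and $\varphi_\beta$ for the second color. Call a pair $(\alpha,\beta)$ \emph{good} if $\|\Pi_{E_\alpha}\Pi_{E_\beta}\|\le1/2$. Take a good pair and $Q\in U_\alpha\cap U_\beta$. On the cone $K_1=(A_\alpha)_Q\cap(A_\beta)_Q$ we have
$$
|x|\le\dist(x,E_\alpha)+\dist(x,E_\beta)+|x|/2,
$$
and hence $|x|\le12\sqrt m\ip{z_0}x$ for $z_0=(z_\alpha+z_\beta)/2$. Let $z_1$ be the unit vector in the direction of $\Pi_{K_1}z_0$. Since $\ip{\Pi_Kz}x\ge\ip zx$ for $x\in K$, we have $|x|\le12\sqrt m\ip{z_1}x$ on $K_1$.

Put $L_0=(12\sqrt m)^{1/s}\le L/2$. For $h=1,\ldots,s$ in turn, consider the cones $K=K_h\cap A_Q\cap B_Q$, where $A\in\mathcal F_{2h+1}$ and $B\in\mathcal F_{2h+2}$. These are heterochromatic intersections, so they are nonzero.

\begin{itemize}
\item If $|\Pi_Kz_h|\ge1/L_0$ for all of them, we stop. The points $\Pi_Kz_h/|\Pi_Kz_h|^2$ show that $(z_h,0)$ is an $L_0$-spike for the colors $2h+1$ and $2h+2$.
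\item Otherwise let $K_{h+1}$ be such a cone with $|\Pi_{K_{h+1}}z_h|<1/L_0$, and let $z_{h+1}$ be the unit vector in the direction of $\Pi_{K_{h+1}}z_h$. Then $\ip{z_{h+1}}x>L_0\ip{z_h}x>0$ on $K_{h+1}\setminus\{0\}$.
\end{itemize}
We must stop at some step, for otherwise $\ip{z_{s+1}}x>|x|$ on $K_{s+1}\setminus\{0\}$.

The resulting vector $z_h$ lies in $K_1$, so it is short if $Q$ is degenerate. For all positions close to $Q$ this implication persists, and $(z_h,0)$ remains an $L$-spike. Another partition of unity thus gives a continuous matrix function $Z_{\alpha\beta}$ on $U_\alpha\cap U_\beta$. Its value at $Q$ is a convex combination of matrices $zz^T$, where $(z,0)$ is an $L$-spike for one of our $s$ pairs of colors, and $z$ is short if $Q$ is degenerate. Apply Lemma~\ref{fixed-lem} to
$$
M=\frac1m\sum_\alpha\varphi_\alpha\Pi_{E_\alpha}+\frac1m\sum_\beta\varphi_\beta\Pi_{E_\beta}+\sum_{(\alpha,\beta)\text{ good}}\varphi_\alpha\varphi_\beta Z_{\alpha\beta}.
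$$
In the position it provides,
$$
\sum_{\alpha,\beta}\varphi_\alpha\varphi_\beta\|\Pi_{E_\alpha}\Pi_{E_\beta}\|^2\le\sum_{\alpha,\beta}\varphi_\alpha\varphi_\beta\tr(\Pi_{E_\alpha}\Pi_{E_\beta})\le\frac{7m^2}N\le\frac18.
$$
So the good pairs have total weight at least $1/2$, and the spikes for one pair of colors have total weight at least $1/(2s)$. Normalizing their weights gives the required distribution.
\end{proof}

\section{Sparse coordinates}
\label{sparse-sec}

Let $A_i$ ($i\in I$) and $B_j$ ($j\in J$) be pointed convex cones in $\R^N$, where $1\le|I|,|J|\le n$. Denote $[D]=\{1,\ldots,D\}$. From now on
$$
k=\lceil C_1\log(nN)\rceil,\qquad T=200k,
$$
where $C_1$ is a sufficiently large absolute constant.

\begin{defn}
A linear map $Y:\R^N\to\R^D$ is \emph{sparse} for these cones if for all $i\in I$, $j\in J$, $p\in[D]$ there are a point $x_{ijp}\in A_i\cap B_j$ and a set $S_{ijp}\subset[D]\setminus\{p\}$ with the following properties.
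\begin{enumerate}
\item[(S1)] The vector $y=Yx_{ijp}$ satisfies
$$
y_p\ge1,\qquad\sum_{q\notin S_{ijp}\cup\{p\}}|y_q|\le\frac12,\qquad\sum_q|y_q|\le e^k.
$$
\item[(S2)] We have $|S_{ijp}|\le k$. If $I'\subset I$, $J'\subset J$, $P'\subset[D]$ have at most $T$ elements each, then the union of the sets $S_{ijp}$ over $I'\times J'\times P'$ has at most $kT$ elements.
\end{enumerate}
\end{defn}

The point of (S2) is that the union has only $kT$ elements, although it involves up to $T^3$ sets. The sampling below resembles the way one finds copies of $\ell_\infty^k$ in large subspaces of $\ell_\infty^n$, see~\cite{fj1980,stj2018}.

\begin{lem}
\label{sparse-lem}
There is an absolute constant $\varepsilon_0\in(0,1)$ with the following property. Let $A_i$, $B_j$ be the cones of the two colors from Lemma~\ref{spike-lem}, in the position found there. If
$$
s\le k,\qquad D\ge\max\{m,2k^2T^3\},\qquad LDk\le\varepsilon_0\sqrt N,
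$$
then there is a sparse map $Y:\R^N\to\R^D$ for these cones.
\end{lem}

\begin{proof}
Take $2D$ independent random spikes $(z_q,E_q)$. Let $x_{ijp}\in A_i\cap B_j$ be the point given by the definition of the $p$-th spike, chosen as a function of $i$, $j$, and this spike only. Put
$$
v_{ijp}=(x_{ijp}-\Pi_{E_p}x_{ijp})/L,
$$
so that $|v_{ijp}|\le1$ and $\ip{z_p}{v_{ijp}}=1/L$. Put also $\zeta=\sqrt{14s/N}$, $\tau=\zeta\sqrt{2DT^3}$, and
$$
S_{ijp}=\{q\ne p:|\ip{z_q}{v_{ijp}}|>\tau\}.
$$

Let $t\in\{1,T\}$, fix $I',J',P'$ of size at most $t$, and condition on the spikes with indices in $P'$. By the Chebyshev inequality, every other index belongs to the union of the corresponding sets $S_{ijp}$ with probability at most $T^3\zeta^2/\tau^2=1/(2D)$. These events are independent, so more than $(k-1)t$ of them occur with probability at most $1/((k-1)t+1)!\le2^{-(k-1)t}$. There are at most $(2Dn^2)^t$ choices of $I',J',P'$, and $D\le N$. Hence (S2) holds with probability at least $0.9$.

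A sum of independent random variables in $[0,1]$ with total mean at most $a$ exceeds $2a+k$ with probability at most $e^{-k}$, by the exponential moment bound. We apply this conditionally on the $p$-th spike. With probability at least $0.9$, all the vectors $v=v_{ijp}$ satisfy
\begin{equation}
\label{noise}
\sum_{q\notin S_{ijp}\cup\{p\}}|\ip{z_q}v|\le4D\zeta+k\tau\le5D\zeta,\qquad\sum_q|\Pi_{E_q}v|\le2k.
\end{equation}
Indeed, the second sum vanishes for $s\ge2$. For $s=1$ its mean is at most $2D\sqrt{7m/N}$, which is small because $L\ge\sqrt m$.

Call an index $q$ \emph{regular} if for all $e\in E_q$
\begin{equation}
\label{regular}
\sum_{q'}|\ip{z_{q'}}e|\le160D\zeta|e|,\qquad\sum_{q'\ne q}|\Pi_{E_{q'}}e|\le|e|/2.
\end{equation}
For $s\ge2$ every index is regular. Let $s=1$. If $\xi_1,\xi_2,\ldots$ are at most $2D$ independent vectors with $\Ex\,\xi_l\xi_l^T\le a^2\Id$, and $E$ is a fixed subspace of dimension at most $D$, then the symmetrization and contraction inequalities~\cite[Lemma~6.3, Theorem~4.12]{lt1991} give, with independent random signs,
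$$
\Ex\sup_{e\in E,\ |e|\le1}\sum_l|\ip{\xi_l}e|\le2Da+4\,\Ex\Bigl|\Pi_E\sum_l\pm\xi_l\Bigr|\le8Da.
$$
We use this with $E=E_q$, first for the vectors $z_{q'}$, $q'\ne q$, and then for the vectors $\Pi_{E_{q'}}g_{q'}$, where the $g_{q'}$ are independent standard Gaussian vectors. Note that $z_q\perp E_q$ and
$$
|\Pi_{E_{q'}}e|=\sqrt{\pi/2}\;\Ex_g|\ip{\Pi_{E_{q'}}g_{q'}}e|.
$$
Thus the suprema of the two sums in~\eqref{regular} over $|e|\le1$ have means at most $8D\zeta$ and $CD\sqrt{m/N}\le1/40$. By the Markov inequality each index is regular with probability at least $0.9$, and there are at least $D$ regular indices with probability at least $0.8$.

Fix a sample with all the above properties. Keep $D$ regular indices, number them by $[D]$, and delete the other indices from the sets $S_{ijp}$. Put $\mathcal E=\sum_{q\in[D]}E_q$ and
$$
(Yx)_q=2\ip{z_q}{x-\Pi_{\mathcal E}x}.
$$
For $v=v_{ijp}$ we have $(Yx_{ijp})_q=2L\ip{z_q}v-2L\ip{z_q}{\Pi_{\mathcal E}v}$. The first term equals $2$ for $q=p$. Its absolute values outside $S_{ijp}\cup\{p\}$ sum to at most $10LD\zeta\le1/4$.

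The second term is present only for $s=1$. Write $\Pi_{\mathcal E}v=\sum_qw_q$ with $w_q\in E_q$. Then $\Pi_{E_q}v=w_q+\sum_{q'\ne q}\Pi_{E_q}w_{q'}$, so~\eqref{noise} and~\eqref{regular} give $\sum|w_q|\le2k+\frac12\sum|w_q|$. Therefore
$$
2L\sum_q|\ip{z_q}{\Pi_{\mathcal E}v}|\le2L\cdot160D\zeta\cdot4k\le\frac14.
$$
Finally, $\sum_q|(Yx_{ijp})_q|\le2LD\le e^k$. This proves (S1).
\end{proof}

\section{Transversals in sparse coordinates}
\label{game-sec}

\begin{lem}
\label{game-lem}
There is an absolute constant $C_2$ with the following property. Let $c\ge1$, $C_2ck^7\le D\le N$, and let $Y:\R^N\to\R^D$ be sparse for the cones $A_i$, $B_j$. Then some linear subspace of codimension $c$ contains a nonzero vector of every $A_i$, or a nonzero vector of every $B_j$.
\end{lem}

The equations of this subspace will be signed sums of vectors with disjoint supports, drawn from an equilibrium of a game. We keep the supports apart by lowering the weights of the coordinates that are used too often. Disjoint blocks with graded entries also underlie Gowers' theorem on Lipschitz functions on $c_0$~\cite{gow1992}.

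\begin{proof}
\emph{Step 1. The game.} Let $\Sigma$ be the finite set of vectors in $[-1,1]^D$ whose entries are multiples of $1/\lceil8e^k\rceil$. A \emph{state} consists of probability distributions $\mu$ on $I\times\Sigma$ and $\nu$ on $J\times\Sigma$, and a vector of weights $\gamma\in[0,1]^D$. Given a state, let $(i,\sigma)\sim\mu$, $(j,\sigma')\sim\nu$, and a uniform $p\in[D]$ be independent.

Denote by $e(q)$ the probability that $q\in S_{ijp}$. Denote by $a_i(q)$, $b_j(q)$, $w_p(q)$ the same probability when $i$, $j$, or $p$, respectively, is fixed and the other two indices are random. Each of these four functions has sum at most $k$ over $q$. Put
$$
\omega_{ijp}=\sum_{q\in S_{ijp}}\frac1{1+T\bigl(a_i(q)+b_j(q)+w_p(q)\bigr)+T^2e(q)}.
$$
We claim that in every state
\begin{equation}
\label{omega}
\Ex\,\omega_{ijp}\le3k/T.
\end{equation}
Take $T$ independent copies of each of $i$, $j$, $p$, and form the $T\times T\times T$ array of the corresponding sets. Give each occurrence of $q$ in this array the weight $1/n_q$, where $n_q$ is the number of cells containing $q$. By (S2) the total weight is at most $kT$. Given the indices $(i,j,p)$ of one cell, the conditional mean of $n_q$ is at most
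$$
3T+T^2\bigl(a_i(q)+b_j(q)+w_p(q)\bigr)+T^3e(q).
$$
The three terms count the cells that share at least two, exactly one, and none of the array coordinates with the given cell. By the Jensen inequality the expected total weight is at least $T^3\,\Ex\,\omega_{ijp}/(3T)$, which proves~\eqref{omega}.

Put $\chi(t)=\min\{1,\max\{0,t\}\}$. Assign to $(i,\sigma)$ and $(j,\sigma')$ the vectors with entries
$$
\xi_q=\gamma_q\,\chi\bigl(Ta_i(q)-1\bigr)\sigma_q,\qquad\xi'_q=\gamma_q\,\chi\bigl(Tb_j(q)-1\bigr)\sigma'_q,
$$
and put $\Delta=\sum_{q\in S_{ijp}}(\xi_q-\xi'_q)(Yx_{ijp})_q$. The payoffs
\begin{align*}
\Phi(i,\sigma)&=\Ex_{j,\sigma',p}\bigl[\chi(\tfrac12+4\Delta)+8\omega_{ijp}\bigr],\\
\Phi'(j,\sigma')&=\Ex_{i,\sigma,p}\bigl[\chi(\tfrac12-4\Delta)+8\omega_{ijp}\bigr]
\end{align*}
and the numbers $e(q)$ depend continuously on the state. By the Kakutani fixed point theorem there is a state in which $\mu$ is supported on the maximizers of $\Phi$, $\nu$ is supported on the maximizers of $\Phi'$, and
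\begin{equation}
\label{weights}
\gamma_q=1\ \text{ if }e(q)<100k/D,\qquad\gamma_q=0\ \text{ if }e(q)>100k/D.
\end{equation}
We fix this state. Since $\chi(\frac12+t)+\chi(\frac12-t)=1$, we get from~\eqref{omega}
$$
\max\Phi+\max\Phi'=1+16\,\Ex\,\omega_{ijp}\le5/4.
$$
By symmetry we may assume that $\max\Phi\le5/8$. We shall find a subspace for the cones $A_i$.

\emph{Step 2. Blocks.} Put $K=kT$. Each of the sets
\begin{gather*}
R_i=\{q:a_i(q)>2/T\},\qquad R'_j=\{q:b_j(q)>1/T\},\\
R''_p=\{q:w_p(q)>1/T\}
\end{gather*}
has at most $K$ elements. A \emph{block} is a triple $(j,\sigma',p)$. Its \emph{vector} is $v=\xi'+\mathbf e_p$, where $\mathbf e_p$ is the $p$-th basis vector. Its \emph{zone} is $Z=R'_j\cup R''_p\cup\{p\}$. The zone contains the support of the vector.

Say that a block \emph{beats} $(i,\sigma)$ if $\Delta<1/8$ and $\omega_{ijp}<1/8$. Since $\Phi(i,\sigma)\le5/8$, every $(i,\sigma)$ is beaten by a random block with probability at least $3/8$. If a block beats $(i,\sigma)$, then all the denominators in $\omega_{ijp}$ exceed $8$. Also, $e(q)>1/T^2$ implies $\gamma_q=0$, because $D\ge100kT^2$. Therefore in this case
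\begin{equation}
\label{cover}
S_{ijp}\subset R_i\cup Z\cup\{q:\gamma_q=0\}.
\end{equation}

Let $t=C_3kK$, where $C_3$ is a large absolute integer, and $C_2$ is large compared to $C_3$. Take $4ct$ independent random blocks and arrange them in $2c$ rows, each consisting of a positive and a negative half with $t$ blocks.

There are at most $n(19e^k)^K$ pairs $(i,\sigma)$ with $\sigma$ supported in $R_i$. By the Hoeffding inequality, a given half contains fewer than $t/4$ blocks beating a given pair with probability at most $e^{-t/32}$. So with probability at least $3/4$, for every such pair, every half contains at least $t/4$ blocks beating it.

Call one of our blocks \emph{sound} if $\gamma_p=1$, $\xi'_p=0$, and its vector vanishes on the zones of all the other blocks. By~\eqref{weights} we have $\Pr(\gamma_p<1)\le1/100$. If $\gamma_q>0$, then $\Ex\,b_j(q)=e(q)\le100k/D$. Hence $\Pr(\xi'_q\ne0)\le100K/D$ for every fixed $q$, by the Markov inequality. Thus a block is unsound with probability at most
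$$
\frac1{100}+\frac{100K}D+4ct\cdot3K\cdot\frac{101K}D\le\frac1{64};
$$
here we use $D\ge C_2ck^7$. So a row has more than $t/8$ unsound blocks with probability at most $1/4$. With probability at least $1/2$ there are $c$ rows with at most $t/8$ unsound blocks each.

Fix a sample with both properties and select $c$ such rows. Let $f_l\in\R^D$, $l\in[c]$, be the sum of the vectors of the sound blocks in the positive half of the $l$-th selected row, minus the corresponding sum for its negative half. The vectors of sound blocks have disjoint supports and satisfy $|v_q|\le\gamma_q$.

\emph{Step 3. The subspace.} Let $i\in I$ and $u=\sum_l\theta_lf_l$, where $\theta\in\R^c\setminus\{0\}$. We claim that
\begin{equation}
\label{negative}
\ip u{Yx_{ijp}}<0\quad\text{for some }j\text{ and }p.
\end{equation}
We may assume that $\max|\theta_l|=1$. Then $|u_q|\le\gamma_q\le1$ for all $q$, and in some half of a selected row the sound blocks enter $u$ with coefficient $-1$. Let $\bar u$ coincide with $u$ on $R_i$ and vanish elsewhere. Since $\chi(Ta_i(q)-1)=1$ on $R_i$, there is $\sigma\in\Sigma$ supported in $R_i$ such that the vector $\xi$ of $(i,\sigma)$ satisfies $|\xi_q-\bar u_q|\le e^{-k}/8$ for all $q$.

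The chosen half contains at least $t/8>K$ sound blocks beating $(i,\sigma)$. Their supports are disjoint, so one of them, $(j,\sigma',p)$, has a vector $v$ vanishing on $R_i$. Then
$$
u_q=\bar u_q-v_q\quad\text{for all }q\in S_{ijp}\cup\{p\}.
$$
Indeed, this is clear on $R_i$. On $Z\setminus R_i$ it holds because all the other sound blocks vanish there. If $\gamma_q=0$, then both sides vanish. By~\eqref{cover} there are no other cases.

In particular $u_p=-1$, and $u_q=\bar u_q-\xi'_q$ on $S_{ijp}$. Now (S1) gives
$$
\ip u{Yx_{ijp}}\le\Bigl(\Delta+\frac18\Bigr)-1+\frac12<0,
$$
and~\eqref{negative} is proved.

Define $F:\R^N\to\R^c$ by $(Fx)_l=\ip{f_l}{Yx}$. By~\eqref{negative} this map is onto, and for every $i$ the origin lies in the convex hull of the points $Fx_{ijp}$. The corresponding convex combination of the nonzero vectors $x_{ijp}$ of the pointed cone $A_i$ is a nonzero vector of $A_i\cap\ker F$.
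\end{proof}

\section{Proof of Theorem~\ref{main}}
\label{main-sec}

If $s>\lceil\log d\rceil$, we replace $s$ by $\lceil\log d\rceil$. This changes $d^{s/(2s+1)}$ by a factor of at most $e^{1/4}$, and ensures that $s\le k$. We may take $C_2$ to be an integer, as large as we wish. Put
$$
c=\bigl\lfloor\varepsilon_1d^{s/(2s+1)}k^{-8}\bigr\rfloor,\qquad D=C_2ck^7,
$$
where $\varepsilon_1>0$ is a sufficiently small absolute constant. Since $c(d,r,n)\ge1$, it suffices to prove that $c(d,r,n)\ge c$ when $c\ge1$.

Assume that no color has a $(d-c)$-transversal. For large $C_2$ we have $D\ge\max\{m,2k^2T^3\}$. Therefore
$$
LDk\le24D^{(2s+1)/(2s)}k\le24C_2\varepsilon_1\sqrt N\le\varepsilon_0\sqrt N,
$$
and in particular $m\le D\le\sqrt N/10$. By Lemmas~\ref{spike-lem} and~\ref{sparse-lem}, in some position $Q$ the cones of two colors admit a sparse map to $\R^D$. Lemma~\ref{game-lem} gives a subspace of codimension $c$ with a nonzero vector in every cone of one of these colors. Applying $Q^{1/2}$ and intersecting with $\R^d\times\{1\}$, we obtain a $(d-c)$-transversal to this color. This is a contradiction.\qed

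\section{Proof of Theorem~\ref{upper}}
\label{upper-sec}

We use random polytopes in the manner of Gluskin~\cite{glu1981}. By enlarging $C$ we may assume that $d$ is large. Let $a_i^l$, $l\in[r]$, $i\in[d^3]$, be independent uniform points of $S^{d-1}$, and put $K_l=\conv\{\pm a_i^l:i\in[d^3]\}$. The sets of color $l$ are
$$
\pm a_i^l+K'_l,\qquad\text{where }K'_l=\sum_{l'\ne l}K_{l'}.
$$
If we choose one set of each color, then the sum of the chosen vectors $\pm a_i^l$ lies in all of them.

For a matrix $\pi$ of operator norm at most $1$ and $a\in S^{d-1}$ put
$$
f_{l,\pi}(a)=\ip{\pi a}a-\sum_{l'\ne l}\max_j|\ip{\pi a}{a_j^{l'}}|.
$$
Condition on the points of all colors except $l$. For a uniform $a$ each maximum has mean at most $C\sqrt{(\log d)/d}$, and $\ip{\pi a}a$ has mean $(\tr\pi)/d$. The function $f_{l,\pi}$ is $(r+1)$-Lipschitz, so by the concentration of measure on the sphere~\cite{ms1986} its deviation from the mean is subgaussian with parameter $Cr/\sqrt d$. Hence its average over the $d^3$ points $a_i^l$ falls below the mean by more than $r/\sqrt d$ with probability at most $e^{-d^3/C}$.

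The unit ball of the operator norm has a $1/d$-net with at most $(3d)^{d^2}$ elements, and $f_{l,\pi}(a)$ is $r$-Lipschitz in $\pi$. So there is a choice of the points such that for all $l$ and $\pi$
\begin{equation}
\label{average}
\frac1{d^3}\sum_if_{l,\pi}(a_i^l)\ge\frac{\tr\pi}d-Cr\sqrt{\frac{\log d}d}.
\end{equation}

Suppose that color $l$ has a $(d-c)$-transversal, and let $\pi$ be the orthogonal projection onto its normal space. The two sets $\pm\pi a_i^l+\pi K'_l$ intersect, and $K'_l=-K'_l$, so $\pi a_i^l\in\pi K'_l$. Taking the scalar product with $\pi a_i^l$, we see that $f_{l,\pi}(a_i^l)\le0$ for all $i$. Now~\eqref{average} gives $c\le Cr\sqrt{d\log d}$.\qed

\section{Proof of Theorem~\ref{unbounded}}
\label{unbounded-sec}

The sets will be congruent caps of the unit ball. We construct their normals by removing the forbidden configurations one at a time, as is done for fractal sets that avoid given patterns, see~\cite{kel2008}.

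\begin{lem}
\label{dust-lem}
Let $2\le r\le d$. There is a compact set $K\subset S^{d-1}$ such that
\begin{enumerate}
\item[(a)] the origin is not a convex combination of $r$ or fewer points of $K$;
\item[(b)] for every $W\in G(d,r)$ and every unit $v\in W$ there is $u\in K\cap W$ with $\ip uv>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the compact space of the pairs $(W,v)$ from (b). For any $r$ subspaces from $G(d,r)$, a generic linear map $\R^d\to\R^r$ is injective on each of them, and hence on all nearby subspaces. By compactness we can cover $X$ by finitely many compact sets $X_\alpha$, so small that for any $r$ of them one linear map $\R^d\to\R^r$ is injective on every subspace occurring in them. We may also assume that the vectors $v$ occurring in $X_\alpha$ make angles less than $45^\circ$ with one vector $v_\alpha$.

Let $U_\alpha$ be the open cone of nonzero vectors making an angle less than $45^\circ$ with $v_\alpha$. Then
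\begin{equation}
\label{invariant}
U_\alpha\cap W\ne\emptyset\quad\text{and}\quad\ip uv>0\qquad\text{for all }(W,v)\in X_\alpha,\ u\in U_\alpha.
\end{equation}
We shall shrink these open cones, keeping~\eqref{invariant} but not their convexity. Fix a dense sequence $e_1,e_2,\ldots$ in $S^{r-1}$ in which any $r$ distinct terms are linearly independent.

Take a set $\Lambda$ of at most $r$ indices and a linear map $\pi:\R^d\to\R^r$ as above for the sets $X_\alpha$, $\alpha\in\Lambda$. For $\alpha\in\Lambda$ and $(W,v)\in X_\alpha$ the cone $\pi(U_\alpha\cap W)$ is open and nonempty, so it contains some $e_j$. The condition $(\pi|_W)^{-1}e_j\in U_\alpha$ is open in $W$. Therefore finitely many terms $e_j$ serve all such pairs $(W,v)$. Let $O\subset\R^r\setminus\{0\}$ be an open cone containing these terms, so narrow that the origin is not a convex combination of $r$ vectors of $O$. Replace $U_\alpha$ by $U_\alpha\cap\pi^{-1}(O)$ for all $\alpha\in\Lambda$. This keeps~\eqref{invariant}, and now the origin is not a convex combination of $r$ vectors of $\bigcup_{\alpha\in\Lambda}U_\alpha$.

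Do this for all $\Lambda$ in turn. The resulting open subset $S^{d-1}\cap\bigcup_\alpha U_\alpha$ of the sphere satisfies (a) and (b). By the compactness of $X$, a finite union $K$ of closed caps contained in it still satisfies (b).
\end{proof}

By (a) and compactness, the convex hull of any $r$ points of $K$ is at distance at least some $\delta>0$ from the origin. Take a finite $\delta/2$-net $u_1,\ldots,u_n$ in $K$, and put
$$
A_i=\{x\in\R^d:|x|\le1,\ \ip{u_i}x\ge\delta\}.
$$
Given $r$ of these sets, let $y$ be the point nearest to the origin in the convex hull of their normals $u_i$. Then $y/|y|$ lies in all $r$ sets.

Every $(d-r)$-plane has the form $\{x:\Pi_Wx=b\}$, where $W\in G(d,r)$ and $b\in W$. By (b) there is $u\in K\cap W$ with $\ip ub\le0$. Choose $i$ with $|u-u_i|\le\delta/2$. Every point $x$ of the plane with $|x|\le1$ has $\ip{u_i}x\le\delta/2$, so the plane misses $A_i$.

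To get the last claim of the theorem, take $r$ copies of this family as the colors and recall~\eqref{proj}.\qed

\section{Consequences and remaining cases}
\label{cons-sec}

The number $c(d,r,n)$ does not increase with $n$. So Theorems~\ref{main} and~\ref{upper} determine its exponent in the following range.

\begin{cor}
Let $d\to\infty$ and $r\to\infty$, where $r\le d^{o(1)}$ and $2d^3\le n\le\exp(d^{o(1)})$. Then
$$
c(d,r,n)=d^{1/2+o(1)}.
$$
\end{cor}

Taking three copies of one family as the colors in Theorem~\ref{main}, we obtain a statement without colors.

\begin{cor}
Let $d\ge2$. If any three of $n$ compact convex sets in $\R^d$ have a common point, then all of them have a transversal of codimension at least $d^{1/3}/(C\log^8(nd))$.
\end{cor}

Theorem~1 of~\cite{mk2011} deduces a $\rho$-transversal to $\rho+k+1$ sets from a topological $\rho$-transversal of index $(m,k)$. The latter means that a certain nonzero Schubert class of $G(d,m)$ remains nonzero on the space of $m$-transversals. For families of unrestricted size this hypothesis does not lower the dimension of a transversal at all.

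\begin{cor}
For $0<m<d$ there is a finite family of compact convex sets in $\R^d$ that has a topological $\rho$-transversal of index $(m,k)$ for all $0\le\rho<m$ and $0<k\le d-m$, but has no $(m-1)$-transversal.
\end{cor}

\begin{proof}
Apply Theorem~\ref{unbounded} with $r=d-m+1$. By the Helly theorem the family has an $m$-transversal in every direction. Thus the compact space of $m$-transversals projects onto $G(d,m)$ with convex fibers. By the Vietoris--Begle theorem this projection induces an isomorphism in \v Cech cohomology, so every nonzero class remains nonzero.
\end{proof}

Three questions are left open. For a fixed $r\ge3$ and $n=2d^3$ we locate the exponent of $c(d,r,n)$ only between $s/(2s+1)$ and $1/2$. For $r=2$ we do not know whether $c(d,2,2d^3)$ tends to infinity, since in our proof a third color is needed to supply the coordinate $y_p\ge1$ that absorbs the error in (S1). Finally, the proof of Theorem~\ref{unbounded} gives no useful upper bound on the least $n$ with $c(d,r,n)=r-1$. By Theorem~\ref{main}, for fixed $r\ge3$ and large $d$ this $n$ exceeds $\exp(d^{1/25})$.

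\end{document}
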